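\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\RE}{Re}

\title{Polyhedral K\"ahler cones from hyperplane arrangements:\\ a short proof of the metric completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(g\) be a flat K\"ahler metric on the complement of a linear hyperplane arrangement in \(\C^n\), with Levi-Civita connection \(d-\sum A_H\,dh/h\). De Borbon and Panov proved that, if the weights of the connection are non-integer and less than one, then the metric completion is \(\C^n\) with a polyhedral cone metric. We give a short proof. An integral along rays produces a holomorphic dilation field at each point, and the maximum principle bounds its norm. The argument needs no normal form, no product decomposition and no induction. It also allows integer weights.
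\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This article is about flat K\"ahler metrics that degenerate along complex hyperplanes, and about the spaces obtained by completing them.

The model for such questions is Thurston's description \cite{Thu} of the completed moduli space of flat cone spheres as a cone manifold. Its complex hyperbolic metric is the one studied by Deligne and Mostow \cite{DM}. Couwenberg, Heckman and Looijenga \cite{CHL} extended this geometry to other arrangements by means of Dunkl connections, and described the completions when they are orbifolds. Shen \cite{Shen} treated Dunkl connections without the orbifold condition, by analysing the developing map on an iterated blow-up.

De Borbon and Panov \cite{dBP21} considered a wider class of connections, with arbitrarily large cone angles. In the unitary case they proved that the completion is a polyhedral K\"ahler cone in the sense of \cite{Pan}. Their proof rests on a local product theorem. This is obtained from the closedness of orbits of semisimple representations, a normal form for logarithmic connections, the integration of parallel distributions and the Poincar\'e--Dulac theorem, and it is followed by an induction on the dimension. The later papers \cite[Section 2]{dBP25} and, for a smooth divisor, \cite{dB26} also pass through non-resonant normal forms. We prove the completion theorem without any of these steps.

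\subsection{The metric completion theorem}

Let \(\mH\) be a finite set of linear hyperplanes \(H=\{h=0\}\) in \(\C^n\). For \(S\subset\C^n\) we write \(S^{\circ}\) for the set of points of \(S\) that lie on none of them. A \emph{standard connection} on \(T\C^n\) is one of the form
\begin{equation}\label{eq:conn}
\nabla=d-\Omega,\qquad \Omega=\sum_{H\in\mH}A_H\frac{dh}{h},
\end{equation}
where the \emph{residues} \(A_H\) are constant \(n\times n\) matrices.

If \(L\neq\C^n\) is an intersection of members of \(\mH\), let \(\mH_L\) be the set of members containing \(L\). We put
\[
A_L=\sum_{H\in\mH_L}A_H,\qquad a_L=\frac{\tr A_L}{\codim L},
\]
and call \(a_L\) the \emph{weight} at \(L\). The intersection \(L\) is \emph{irreducible} if \(\mH_L\) cannot be divided into two non-empty parts whose equations span subspaces of \((\C^n)^*\) that meet only in \(0\).

\begin{theorem}[Metric completion]\label{thm:main}
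Let \(\nabla\) be a flat torsion free standard connection with non-zero residues, and let \(g\) be a K\"ahler metric on \((\C^n)^{\circ}\) with \(\nabla g=0\). Assume that \(a_L<1\) for every irreducible intersection \(L\). Then the following holds.
\begin{itemize}
\item[(i)] The Riemannian distance \(d_g^{\circ}\) extends continuously to a complete length metric \(d_g\) on \(\C^n\) which induces the usual topology. In particular, \((\C^n,d_g)\) is the metric completion of \(((\C^n)^{\circ},g)\).
\item[(ii)] The space \((\C^n,d_g)\) is a polyhedral cone with vertex \(0\). That is, it consists of finitely many Euclidean simplicial cones glued by isometries of their faces.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{dBP21}, which assumes in addition that \(a_L\notin\Z\) for all irreducible \(L\). Hyperplanes are irreducible, so that assumption implies \(A_H\neq0\), and we need nothing more from it. We take \(\mH\) non-empty from now on, since otherwise \(g\) is constant.

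\subsection{Local dilations}

The following statement takes the place of the local product theorem.

\begin{theorem}[Local dilations]\label{thm:local}
Under the hypotheses of Theorem \ref{thm:main}, every \(x\in\C^n\) is the centre of an open ball \(B_x\) carrying a holomorphic vector field \(e_x\) with the following properties.
\begin{itemize}
\item[(i)] The field \(e_x\) is tangent to the hyperplanes, vanishes exactly at \(x\), and satisfies \(\nabla e_x=\Id\) on \(B_x^{\circ}\).
\item[(ii)] The function \(r_x=|e_x|_g\) extends continuously from \(B_x^{\circ}\) to \(B_x\), and the extension vanishes exactly at \(x\).
\end{itemize}
For \(x=0\) one can take \(B_0=\C^n\) and \(e_0\) linear.
\end{theorem}

\noindent\textbf{Dimension one.} Let \(\nabla=d-a\,dz/z\) and \(g=|z|^{-2a}|dz|^2\). Parallel transport from \(tz\) to \(z\) is multiplication by \(t^{-a}\). Transporting the velocity of the segment \(t\mapsto tz\) to its end point and integrating, we get
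\[
e_0(z)=\int_0^1t^{-a}z\,dt=\frac{z}{1-a},\qquad r_0=\frac{|z|^{1-a}}{1-a}.
\]
The integral converges exactly when \(a<1\), whether or not \(a\) is an integer. We use the same integral in every dimension and at every point.

\medskip

\noindent\textbf{What is taken from earlier work.} The fields \(e_x\), their norms \(r_x\), and the idea of comparing two dilation fields through their parallel difference all come from \cite[Sections 4.3 and 5.2]{dBP21}. Our passage from Theorem \ref{thm:local} to Theorem \ref{thm:main} is a condensed form of \cite[Section 5]{dBP21}. As in that paper, the triangulation comes from a general theorem of Lebedeva and Petrunin \cite{LP}. This is the only result beyond textbook material that we quote.

What is new is the direct proof of Theorem \ref{thm:local}. It combines two classical devices. One is the radial homotopy formula of the Poincar\'e lemma. The other is the use of discs with boundary in a fixed compact set, familiar from extension theorems for plurisubharmonic functions \cite{GR}. We do not reprove the finer description of the local cones given by the product theorem \cite[Theorem 1.2]{dBP21}, since Theorem \ref{thm:main} does not require it.

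\subsection{Outline of the article}

\textbf{Section} \ref{sect:res} turns the hypothesis on the weights into a bound on eigenvalues. \textbf{Section} \ref{sect:dil} proves Theorem \ref{thm:local} in three steps. \textbf{Section} \ref{sect:mc} deduces Theorem \ref{thm:main}.

\section{Residues of standard connections}\label{sect:res}

The result of this section is Lemma \ref{lem:eigen}. The linear algebra goes back to \cite[Section 2]{CHL} and \cite[Section 3]{dBP21}, and we prove the part that we need. The hypotheses of Theorem \ref{thm:main} are in force for the rest of the article.

\begin{notation}
We identify tangent vectors with elements of \(\C^n\), so that \(\Omega_z(v)=\sum_HA_H\,h(v)/h(z)\). For \(x\in\C^n\) we set \(A_x=\sum_{H\ni x}A_H\) and
\[
Q_x(z)=\Omega_z(z-x)=A_x+\sum_{H\not\ni x}A_H\frac{h(z-x)}{h(z)} .
\]
The matrix \(Q_x\) has no pole along the hyperplanes through \(x\), and \(Q_x(x)=A_x\).
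\end{notation}

\begin{lemma}\label{lem:res}
We have \(\ker A_H=H\) for all \(H\in\mH\), and \([A_x,A_H]=0\) whenever \(x\in H\).
\end{lemma}

\begin{proof}
The functions \(1/h\) are linearly independent. So the torsion free condition \(\Omega_z(u)v=\Omega_z(v)u\) gives \(h(u)A_Hv=h(v)A_Hu\) for all \(u,v\). Taking \(v\in H\) and \(u\notin H\) shows that \(H\subset\ker A_H\). Equality holds because \(A_H\ne0\).

Since \(d\Omega=0\), flatness means that \([\Omega_z(u),\Omega_z(v)]=0\). In particular \([Q_x(z),\Omega_z(v)]=0\). Put \(z=x+ty\) with \(y\in(\C^n)^{\circ}\), multiply by \(t\) and let \(t\to0\). We obtain
\[
\sum_{H\ni x}[A_x,A_H]\frac{h(v)}{h(y)}=0,
\]
and each commutator vanishes by linear independence.
\end{proof}

\begin{lemma}\label{lem:eigen}
Every non-zero eigenvalue of \(A_x\) is the weight of an irreducible intersection. Hence all eigenvalues of \(A_x\) are real and less than \(1\).
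\end{lemma}

\begin{proof}
Divide the hyperplanes through \(x\) into as many non-empty classes \(\mH_1,\ldots,\mH_k\) as possible, subject to the condition that the spans \(W_i\subset(\C^n)^*\) of their equations form a direct sum. Let \(L_i\) be the intersection of the members of \(\mH_i\). A member of \(\mH\) that contains \(L_i\) passes through \(x\) and has its equation in \(W_i\). Thus \(\mH_{L_i}=\mH_i\), and \(L_i\) is irreducible because \(k\) is maximal.

Consider the transposes acting on \((\C^n)^*\). By Lemma \ref{lem:res}, \(A_x\) preserves each \(H\ni x\), so its equation \(h\) is an eigenvector of \(A_x^T\). The eigenvalue takes a single value \(\lambda_i\) on \(\mH_i\), since otherwise we could split this class further according to eigenvalues.

The image of \(A_H^T\) is \(\C h\), so the image of \(A_{L_i}^T\) lies in \(W_i\). As \(A_x^T=\sum_jA_{L_j}^T\) and the sum of the \(W_j\) is direct, \(A_{L_i}^T\) acts on \(W_i\) as \(\lambda_i\). Therefore \(\tr A_{L_i}=\lambda_i\dim W_i=\lambda_i\codim L_i\), which says that \(\lambda_i=a_{L_i}\). Finally, the image of \(A_x^T\) lies in \(\bigoplus_iW_i\), so there are no other non-zero eigenvalues.
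\end{proof}

\section{Local dilations}\label{sect:dil}

In this section we prove Theorem \ref{thm:local}. One estimate, Lemma \ref{lem:transport}, is used both to construct \(e_x\) and to bound its norm.

\begin{notation}
A \textbf{flat chart} is a holomorphic local isometry \(F\) from an open subset of \(((\C^n)^{\circ},g)\) to Euclidean \(\C^n\). Since \(\nabla\) is flat and is the Levi-Civita connection of \(g\), flat charts exist on all simply connected open sets, and they carry \(\nabla\) to \(d\).
\end{notation}

\subsection{Step 1: Parallel transport along rays}

Fix \(x\in\C^n\). By Lemma \ref{lem:eigen} there is a number \(0<a<1\) larger than all eigenvalues of \(A_x\). Take a basis in which \(A_x\) is triangular with very small off-diagonal entries, and declare it orthonormal. The resulting constant Hermitian product satisfies \(\RE\langle A_xv,v\rangle<a\|v\|^2\) for \(v\neq0\). Choose an open ball \(B_x\) centred at \(x\) which meets only the hyperplanes through \(x\) and on which
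\begin{equation}\label{eq:Q}
\RE\langle Q_x(z)v,v\rangle\le a\|v\|^2\qquad\text{for all } v\in\C^n .
\end{equation}

\begin{definition}
For \(z\in B_x\) and \(0<t\le1\) let \(z_t=x+t(z-x)\). We denote by \(P_t(z)\) the matrix that sends \(f(t)\) to \(f(1)\) for every solution \(f:(0,1]\to\C^n\) of
\begin{equation}\label{eq:ode}
t f'(t)=Q_x(z_t)f(t).
\end{equation}
\end{definition}

If \(z\in B_x^{\circ}\), then \(z_t\in B_x^{\circ}\) and Equation \eqref{eq:ode} says that \(f\) is parallel along \(t\mapsto z_t\). In that case \(P_t(z)\) is the parallel transport from \(z_t\) to \(z\). However, the equation is holomorphic in \(z\) on the whole of \(B_x\), including the hyperplanes, and therefore so is \(P_t(z)\). At the centre, \(P_t(x)=t^{-A_x}\).

\begin{lemma}\label{lem:transport}
We have \(\|P_t(z)\|\le t^{-a}\) for all \(z\in B_x\) and \(0<t\le1\).
\end{lemma}

\begin{proof}
Equations \eqref{eq:Q} and \eqref{eq:ode} give \(t\,\frac{d}{dt}\|f\|^2\le2a\|f\|^2\). Hence \(t^{-a}\|f(t)\|\) is non-increasing, and \(\|f(1)\|\le t^{-a}\|f(t)\|\).
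\end{proof}

\begin{corollary}\label{cor:length}
As \(z\) varies in a compact subset of \(B_x^{\circ}\), the straight segments \((x,z]\) have uniformly bounded \(g\)-length.
\end{corollary}

\begin{proof}
Parallel transport preserves \(g\), so the length equals \(\int_0^1|P_t(z)(z-x)|_{g(z)}\,dt\). On the compact set this is at most a constant times \(\int_0^1t^{-a}dt\).
\end{proof}

\subsection{Step 2: The dilation field}

\begin{definition}
The \textbf{dilation field} at \(x\) is
\begin{equation}\label{eq:e}
e_x(z)=\left(\int_0^1P_t(z)\,dt\right)(z-x),\qquad z\in B_x .
\end{equation}
\end{definition}

By Lemma \ref{lem:transport} the integral converges uniformly, so \(e_x\) is holomorphic on \(B_x\). At \(z=x\) the integral equals \((\Id-A_x)^{-1}\). We shrink \(B_x\) so that it is invertible everywhere, and then \(x\) is the only zero of \(e_x\). For \(x=0\) we have \(Q_0\equiv A_0\), so we can take \(B_0=\C^n\), and \(e_0(z)=(\Id-A_0)^{-1}z\).

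\begin{lemma}\label{lem:euler}
Near every point of \(B_x^{\circ}\) there is a flat chart \(F\) in which \(e_x\) is the position vector:
\begin{equation}\label{eq:position}
dF(e_x)=F .
\end{equation}
Consequently \(\nabla e_x=\Id\), and \(e_x\) is tangent to the hyperplanes.
\end{lemma}

\begin{proof}
Let \(D\subset B_x^{\circ}\) be an open ball. The set \(\{z_t: z\in D,\ 0<t\le1\}\) is open, convex and contained in \(B_x^{\circ}\), so it carries a flat chart \(F\). We have \(dF_{z_t}=dF_z\circ P_t(z)\). Hence, for \(z\in D\) and \(0<s<1\),
\[
F(z)-F(z_s)=\int_s^1dF_{z_t}(z-x)\,dt=dF_z\left(\int_s^1P_t(z)(z-x)\,dt\right).
\]
As \(s\to0\), the maps \(z\mapsto F(z_s)\) therefore converge to \(F-dF(e_x)\). Their differentials \(s\,dF_z\circ P_s(z)\) are \(O(s^{1-a})\), locally uniformly on \(D\), so the limit is a constant. Subtracting this constant from \(F\) gives Equation \eqref{eq:position}, and with it \(\nabla e_x=\Id\).

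The last identity reads \(\sum_H(A_He_x)\,dh/h=de_x-\Id\). The right hand side is holomorphic on \(B_x\), so \(A_He_x\) vanishes on \(H\cap B_x\). Since \(\ker A_H=H\), the field is tangent to \(H\).
\end{proof}

\begin{notation}
Let \(r_x=|e_x|_g\) on \(B_x^{\circ}\). For \(\lambda>0\) let \(m_\lambda\) be the flow of \(\dot z=e_x(z)\) at time \(\log\lambda\), where it is defined. It fixes \(x\). By tangency, it preserves the hyperplanes and their complement.
\end{notation}

In the charts of Lemma \ref{lem:euler} we have \(r_x=|F|\), and the flow is scalar multiplication. This gives the following.

\begin{corollary}\label{cor:r}
On \(B_x^{\circ}\) the following holds.
\begin{itemize}
\item[(i)] The function \(r_x^2\) is smooth and plurisubharmonic.
\item[(ii)] The change of \(r_x\) along a path is at most the \(g\)-length of the path.
\item[(iii)] We have \(m_\lambda^*g=\lambda^2g\) and \(r_x\circ m_\lambda=\lambda r_x\).
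\end{itemize}
\end{corollary}

\subsection{Step 3: The maximum principle}

Corollary \ref{cor:length} gives no uniform control on rays that are close to a hyperplane. The next lemma supplies the missing uniformity.

\begin{lemma}\label{lem:bounded}
There is a neighbourhood \(N\) of \(x\) such that \(r_x\) is bounded on \(N^{\circ}\).
\end{lemma}

\begin{proof}
Fix a short vector \(v\in(\C^n)^{\circ}\) and consider the parallel discs
\[
\Delta_z=\{z+\tau v:\ \tau\in\C,\ |\tau|\le1\}.
\]
The disc \(\Delta_x\) lies in \(B_x\) and its boundary lies in \(B_x^{\circ}\). So there are a neighbourhood \(N\) of \(x\) and a compact set \(K\subset B_x^{\circ}\) such that \(\Delta_z\subset B_x\) and \(\partial\Delta_z\subset K\) for all \(z\in N\).

Let \(z\in N^{\circ}\). The disc \(\Delta_z\) meets the hyperplanes in finitely many interior points \(z+\tau_jv\). Let \(y\) be one of them. A small circle in \(\Delta_z\) centred at \(y\) is a compact subset of \(B_x^{\circ}\cap B_y^{\circ}\). By Corollary \ref{cor:length}, applied at the point \(y\), its radii have uniformly bounded length. By Corollary \ref{cor:r}(ii), \(r_x\) is bounded on the punctured disc that they sweep out.

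Thus \(u(\tau)=r_x^2(z+\tau v)\) is bounded and subharmonic on the unit disc with the points \(\tau_j\) removed. Apply the maximum principle to \(u+\eta\sum_j\log|\tau-\tau_j|\), which tends to \(-\infty\) at these points, and let \(\eta\downarrow0\). We get \(r_x(z)\le\max_Kr_x\), and this bound does not depend on \(z\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\begin{proof}
Item (i) and the statement about \(x=0\) were proved in Step 2. For item (ii), it suffices to show that \(r_x\) has limit \(0\) at \(x\) and a finite positive limit at every other point of \(B_x\).

By Lemma \ref{lem:bounded}, \(r_x\le C\) on \(N^{\circ}\) for some constant \(C\). For any \(\lambda>1\) the map \(m_\lambda\) is defined near its fixed point \(x\), and it sends some neighbourhood \(N_\lambda\) of \(x\) into \(N\). By Corollary \ref{cor:r}(iii), \(r_x\le C/\lambda\) on \(N_\lambda^{\circ}\). Hence \(r_x(z)\to0\) as \(z\to x\). This holds for every \(x\in\C^n\).

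Now let \(y\in B_x\setminus\{x\}\), and take a ball \(D\subset B_x\cap B_y\) centred at \(y\). The field \(e_x-e_y\) is holomorphic on \(D\) and parallel on the connected set \(D^{\circ}\), where it therefore has constant \(g\)-norm \(c\). Its value at \(y\) is \(e_x(y)\ne0\), so it is not identically zero and \(c>0\). The triangle inequality gives \(|r_x-c|\le r_y\) on \(D^{\circ}\). Since \(r_y\) tends to \(0\) at \(y\), the function \(r_x\) tends to \(c\) at \(y\).
\end{proof}

\section{Metric completion}\label{sect:mc}

We use \(r_x\) and the flow \(m_\lambda\) as polar coordinates at \(x\). They identify the completion and show that it is locally conical.

\subsection{Metric cones and polyhedral spaces}

The \emph{Euclidean cone} \(C(\Sigma)\) over a metric space \(\Sigma\) is \([0,\infty)\times\Sigma\), with \(\{0\}\times\Sigma\) collapsed to a vertex and with the distance
\begin{equation}\label{eq:cos}
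d\big((r,\sigma),(r',\sigma')\big)^2=r^2+r'^2-2rr'\cos\min\{\pi,d_\Sigma(\sigma,\sigma')\} .
\end{equation}
This distance lies between \(|r-r'|\) and \(r+r'\). If \(\Sigma\) is a connected Riemannian manifold, then Equation \eqref{eq:cos} gives the Riemannian distance of \(dr^2+r^2g_\Sigma\) on \((0,\infty)\times\Sigma\), see \cite[Section 3.6]{BBI}. The completion of this Riemannian cone is thus \(C(\overline\Sigma)\), where \(\overline\Sigma\) is the completion of \(\Sigma\).

\begin{theorem}[Lebedeva--Petrunin]\label{thm:LP}
Let \(X\) be a complete, locally compact length space. Suppose that each \(x\in X\) has a neighbourhood isometric to an open subset of a Euclidean cone, with \(x\) corresponding to the vertex. Then \(X\) has a locally finite triangulation in which every simplex is isometric to a Euclidean simplex.
\end{theorem}

This is \cite[Theorem 1.1]{LP}, in the locally compact form given in \cite[Section 5]{LP}.

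\subsection{Conical neighbourhoods}

\begin{notation}\label{not:U}
Let \(x\) be a point of one of the hyperplanes. Take a closed ball \(B\subset B_x\) centred at \(x\), and set
\[
2\varepsilon=\min_{\partial B}r_x,\qquad U(\rho)=\{z\in B: r_x(z)<\rho\}\quad\text{for }0<\rho\le2\varepsilon .
\]
By Theorem \ref{thm:local}(ii), \(\varepsilon>0\) and the sets \(U(\rho)\) form a basis of open neighbourhoods of \(x\) in \(\C^n\).
\end{notation}

\begin{lemma}\label{lem:polar}
There is a connected Riemannian manifold \(\Sigma\) such that \((U(2\varepsilon)^{\circ},g)\) is isometric to \(((0,2\varepsilon)\times\Sigma,\ dr^2+r^2g_\Sigma)\), with \(r=r_x\). On \(U(\varepsilon)^{\circ}\) the distance \(d_g^{\circ}\) is given by Equation \eqref{eq:cos}.
\end{lemma}

\begin{proof}
By continuity, \(r_x\circ m_\lambda=\lambda r_x\) holds on the hyperplanes too. For \(\rho<2\varepsilon\) the set \(\{z\in B:r_x(z)\le\rho\}\) is compact and lies in the interior of \(B\). So if \(z\in U(2\varepsilon)\), then \(m_\lambda(z)\) is defined and stays in \(U(2\varepsilon)\) as long as \(\lambda r_x(z)<2\varepsilon\), and it tends to \(x\) as \(\lambda\to0\). In particular \(U(2\varepsilon)\) is connected. So is \(U(2\varepsilon)^{\circ}\), because the hyperplanes have real codimension two.

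Let \(\Sigma=\{z\in B^{\circ}:r_x(z)=\varepsilon\}\). The map \((r,\sigma)\mapsto m_{r/\varepsilon}(\sigma)\) is a bijection from \((0,2\varepsilon)\times\Sigma\) to \(U(2\varepsilon)^{\circ}\). In the charts of Lemma \ref{lem:euler} it becomes Euclidean polar coordinates. Hence it is a diffeomorphism which pulls \(g\) back to \(dr^2+r^2g_\Sigma\), where \(g_\Sigma=\varepsilon^{-2}g|_\Sigma\). It follows that \(\Sigma\) is connected.

Two points with \(r<\varepsilon\) are at distance less than \(2\varepsilon\) in the cone \((0,\infty)\times\Sigma\). A path between them that leaves the common region \(\{r<2\varepsilon\}\) has length greater than \(2\varepsilon\), both in the cone and in \((\C^n)^{\circ}\). So both distances are computed by paths inside this region, and they agree.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
(i) Let \(X\) be the completion of \(((\C^n)^{\circ},d_g^{\circ})\), and let \(x\) be as in Notation \ref{not:U}. By Lemma \ref{lem:polar}, \(U(\rho)^{\circ}\) has diameter at most \(2\rho\) for \(\rho\le\varepsilon\). So the inclusion \((\C^n)^{\circ}\to X\) has a limit at every such \(x\), and it extends to a continuous map \(\C^n\to X\). Pulling back the distance of \(X\), we get a continuous pseudometric \(d_g\) that extends \(d_g^{\circ}\). It satisfies
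\[
d_g(x,z)=r_x(z)\ \text{ for } z\in U(\varepsilon),\qquad d_g(x,z)\ge\varepsilon\ \text{ for } z\notin U(\varepsilon).
\]
The equality follows from Equation \eqref{eq:cos} by continuity. For the inequality, consider the function equal to \(r_x\) on \(U(\varepsilon)\) and to \(\varepsilon\) elsewhere. It is continuous on \(\C^n\) and \(1\)-Lipschitz for \(d_g^{\circ}\) by Corollary \ref{cor:r}(ii), hence \(1\)-Lipschitz for \(d_g\).

Thus the \(d_g\)-ball of radius \(\rho\le\varepsilon\) about \(x\) is \(U(\rho)\). At a point of \((\C^n)^{\circ}\) the small closed Riemannian balls are compact, so the small \(d_g\)-balls are Riemannian balls. Therefore \(d_g\) is a metric and induces the usual topology.

The flow \(m_\lambda\) of the linear field \(e_0\) is defined on all of \(\C^n\). It fixes \(0\) and multiplies \(d_g\) by \(\lambda\). Small closed \(d_g\)-balls about \(0\) are compact, hence all of them are, and \(d_g\) is complete. So \((\C^n,d_g)=X\). It is a length space because it is the completion of one.

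\medskip

(ii) The isometry of Lemma \ref{lem:polar} on \(U(\varepsilon)^{\circ}\) extends to the completions. It identifies \((U(\varepsilon),d_g)\) with the open \(\varepsilon\)-ball about the vertex of \(C(\overline\Sigma)\), and \(x\) with the vertex. Points of \((\C^n)^{\circ}\) have Euclidean neighbourhoods. By Theorem \ref{thm:LP}, \(X\) has a locally finite triangulation by Euclidean simplices. After subdividing, we may assume that \(0\) is a vertex.

At the origin the polar coordinates are global, because \(r_0\) and the flow of \(e_0\) are. They identify \((\C^n)^{\circ}\) with a whole Riemannian cone \((0,\infty)\times\Sigma\). So \(X\) is a Euclidean cone with vertex \(0\) and homotheties \(m_\lambda\).

Let \(T\) be one of the finitely many simplices containing \(0\). Its straight segments from \(0\) are shortest paths in \(X\), so by Equation \eqref{eq:cos} they run along rays of the cone. Hence, for \(\lambda\le1\), the map \(m_\lambda\) acts on \(T\) as the Euclidean homothety centred at \(0\). The increasing union \(\widehat T=\bigcup_{\lambda>0}m_\lambda(T)\) is then isometric to a Euclidean simplicial cone. The cones \(\widehat T\) cover \(X\), because the simplices \(T\) cover a neighbourhood of \(0\). Two of them meet in the cone over the common face of their simplices. So \(X\) is a polyhedral cone.
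\end{proof}

\begin{remark}
Suppose that \(a_H\notin\Z\) for all \(H\), as in \cite{dBP21}. The holonomy along a small loop around \(H\) has determinant \(\exp(2\pi i a_H)\neq1\). Such loops exist arbitrarily close to any point of \(H\), so no point of \(H\) has a Euclidean neighbourhood. The singular set of \(d_g\) is then exactly the union of the hyperplanes, and the metric is K\"ahler outside it. In other words, \(d_g\) is a polyhedral K\"ahler cone metric on \(\C^n\) singular at \(\mH\).
\end{remark}

\end{document}
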